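\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\eps{{\varepsilon}}
\def\F{\mathcal{F}}
\def\P{\mathcal{P}}
\def\S{\mathcal{S}}
\def\reals{{\mathbb R}}
\def\one{\mathbf{1}}

\begin{document}

\title{A Short Proof of the Size-Sensitive Discrepancy Bound\\
for Set Systems of Bounded Primal Shatter Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,\S)$ be a set system on $n$ points whose restriction to any $m$ points has only
$O(m^{d_1}k^{d-d_1})$ sets of size at most $k$, for every $k\ge1$, where $1\le d_1\le d$ are fixed.
Ezra proved that some two-coloring of $X$ gives every $S\in\S$ discrepancy
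$O(|S|^{1/2-d_1/(2d)}\,n^{(d_1-1)/(2d)}\log^{3/2+1/(2d)}n)$.
We give a short, self-contained proof of this theorem, with the same power of the logarithm.
We minimize one explicit function over the cube $[-1,1]^X$, and a second-derivative test shows
that the minimizer is a coloring. The proof uses no chaining, no partial coloring lemma, and no theorem
on nets, approximations or packings; it relies only on the inequalities of Bessel and Markov.
Greedy descent on the same function finds such a coloring in deterministic polynomial time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X$ be a set of $n\ge2$ points and let $\S$ be a nonempty family of subsets of $X$.
For $z\in\reals^X$ and $S\subseteq X$, write $z(S):=\sum_{x\in S}z(x)$.
A \emph{coloring} is a vector $\chi\in\{-1,+1\}^X$, and the \emph{discrepancy} of $S$ under $\chi$ is $|\chi(S)|$.
We seek one coloring under which every $S\in\S$ has low discrepancy, with a better guarantee for the smaller sets.
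The assumptions concern the \emph{projections} $\S|_Y:=\{S\cap Y\mid S\in\S\}$ onto subsets $Y\subseteq X$.

\begin{definition}[see~\cite{Mat-99,Ezra-13,DEG-16}]
The system $(X,\S)$ has \emph{primal shatter dimension} $d$ if $\bigl|\S|_Y\bigr|\le C|Y|^d$ for every nonempty
$Y\subseteq X$, where $C\ge1$ is a constant. For $1\le d_1\le d$, it has the
\emph{$(d,d_1)$ Clarkson--Shor property} if, for every nonempty $Y\subseteq X$ and every real $k\ge1$,
\begin{equation}
\label{eq:CS}
\bigl|\{T\in\S|_Y : |T|\le k\}\bigr|\le C\,|Y|^{d_1}k^{d-d_1}.
\end{equation}
\end{definition}

It is equivalent to require~\eqref{eq:CS} only for integers $1\le k\le|Y|$. The case $k=|Y|$ says that the primal
shatter dimension is $d$, and in particular $|\S|\le Cn^d$. When sizes are ignored, the optimal bound is classical:

\begin{theorem}[Matou\v{s}ek~\cite{Mat-95,Mat-99}]
If $(X,\S)$ has primal shatter dimension $d>1$, then some coloring satisfies
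$|\chi(S)|=O(n^{1/2-1/(2d)})$ for all $S\in\S$.
\end{theorem}

Ezra~\cite[Theorem 3.5 and Corollary 3.6]{Ezra-13} showed that under~\eqref{eq:CS} there is a coloring,
computable in expected polynomial time, with
\begin{equation}
\label{eq:main}
|\chi(S)|=O\left(|S|^{1/2-d_1/(2d)}\,n^{(d_1-1)/(2d)}\log^{3/2+1/(2d)}n\right)
\qquad\text{for all }S\in\S .
\end{equation}
This is the theorem that we reprove. Constants of proportionality may depend on $C$, $d$ and $d_1$.

\paragraph{Relative approximations.}
Interest in bounds like~\eqref{eq:main} comes from sampling. Repeatedly coloring $X$ and discarding one color class
leaves a small sample that approximates the density of every $S\in\S$. If small sets have small discrepancy, their
densities are approximated more accurately. Har-Peled and Sharir~\cite{HS-11} constructed
\emph{relative $(\eps,\delta)$-approximations} for halfplanes in this way, from the bound $O(|S|^{1/4}\log n)$.

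\paragraph{Related work.}
Matou\v{s}ek, Welzl and Wernisch~\cite{MWW-93} proved the bound $O(n^{1/2-1/(2d)}\log^{1+1/(2d)}n)$ for primal
shatter dimension $d$. They approximate every set by a member of one small family, and use a partial coloring that
balances this family exactly. Matou\v{s}ek~\cite{Mat-95} removed the logarithm by means of chaining, the entropy
method, and Haussler's packing lemma~\cite{Haussler-95}.

Ezra's proof of~\eqref{eq:main} refines the latter argument. It decomposes each set along a chain of packings, and
bounds these packings using $\eps$-nets and relative approximations. It then assigns a discrepancy to each pair of a
size class and a chain level, and verifies an entropy condition summed over all such pairs. Finally, it applies the
partial coloring theorem of Lovett and Meka~\cite{LM-12} in $\log n$ rounds.

Later work kept this framework and sharpened the logarithms. For $d_1>1$ the exponent of the logarithm is
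$1/2+1/(2d)$ in the conference version~\cite{Ezra-14}. Dutta, Ezra and Ghosh~\cite{DG-14,DEG-16} proved the optimal
\emph{shallow packing lemma} and obtained further logarithmic savings. Mustafa~\cite{Mustafa-16} derived that lemma
in a few lines, by Markov's inequality, from the Haussler--Chazelle proof of the ordinary packing lemma.
The simplest earlier proof of~\eqref{eq:main} that we know of combines his argument with Ezra's framework.
It still needs the Haussler--Chazelle argument, chaining, the entropy calculation, and iterated partial coloring.

\paragraph{Our results.}
We prove~\eqref{eq:main} from scratch, for all real $1\le d_1\le d$ and with an explicit constant
(Theorem~\ref{thm:main}). The coloring is any minimizer over $[-1,1]^X$ of
$$
\bigl(n+1-\|z\|^2\bigr)^2\,\sum_{S\in\S}\cosh\frac{z(S)}{\sqrt{\delta_S}},
$$
where $\|\cdot\|$ is the Euclidean norm and the weight $\delta_S$ is determined by $|S|$.
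The proof has two steps: a second-derivative computation (Proposition~\ref{prop:color}) and a first-moment count
(Lemma~\ref{lem:pack}). The same function yields a polynomial-time algorithm which, unlike the one
in~\cite{Ezra-13}, is deterministic (Corollary~\ref{cor:alg}).
Our aim is simplicity, and we do not recover the sharpest logarithmic factors of~\cite{DG-14,DEG-16}.

Several ideas are borrowed. The use of a single approximating family comes from~\cite{MWW-93}, and the dyadic size
classes from~\cite{Ezra-13}. Lemma~\ref{lem:pack} is a weak form of Ezra's Sensitive Packing Lemma; we prove it by
combining Dudley's sampling argument~\cite{Dudley-78} with Mustafa's use of Markov's inequality.
The hyperbolic cosine potential goes back to Spencer~\cite{Spencer-77}, and large subspaces on which all sets have
short projections were used by Larsen~\cite{Larsen-23}. Up to a constant factor, the statement of
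Proposition~\ref{prop:color} can also be derived from Bansal's random walk~\cite{Bansal-10}, in the form analyzed by
Jiang and Reis~\cite{JR-22}. Its proof here is closest to recent work of Reis and Song~\cite{RS-26}, who obtain
Spencer's six deviations theorem from a second-derivative test at the minimizer of a barrier function involving
$n-\|z\|^2$; see also Guillen and Kobzar~\cite{GK-26}.
Our contribution is the product potential above, whose minimizers are exactly colored and whose analysis takes a few
lines, and the observation that it makes chaining and sharp packing bounds unnecessary for~\eqref{eq:main}.

\section{Preliminaries}
\label{sec:prelim}

Throughout the paper we put
$$
L:=\log_2\bigl(2|\S|(n+1)^2\bigr).
$$
Under~\eqref{eq:CS} we have $L=O(\log n)$.

\paragraph{$\delta$-packing.}
The \emph{distance} between two sets $A,B$ is $|A\triangle B|=\|\one_A-\one_B\|^2$, where $\one_A$ is the indicator
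vector of $A$. A family is \emph{$\delta$-separated} if any two distinct members are at distance greater than $\delta$.
A \emph{$\delta$-packing} of a family is an inclusion-maximal $\delta$-separated subfamily. By maximality, every set
of the family is within distance $\delta$ of some member of the packing.

\paragraph{Coloring by minimization.}
The following statement holds for arbitrary set systems.

\begin{proposition}[Coloring Lemma]
\label{prop:color}
Let a number $\delta_S>0$ be given for each $S\in\S$. Suppose that for every nonempty $Y\subseteq X$ there is a family
$\F_Y$ of at most $|Y|/2$ subsets of $Y$ such that, for each $S\in\S$, the set $S\cap Y$ is within distance $\delta_S$
of some member of $\F_Y\cup\{\emptyset\}$. Then there is a coloring $\chi$ with $|\chi(S)|\le L\sqrt{\delta_S}$ for all
$S\in\S$.
\end{proposition}

\begin{proof}
Put
$$
\Phi(z):=\sum_{S\in\S}\cosh\frac{z(S)}{\sqrt{\delta_S}},\qquad
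D(z):=n+1-\|z\|^2,\qquad
G:=\ln\Phi+2\ln D .
$$
On the cube $[-1,1]^X$ we have $D\ge1$, so $G$ is smooth there and attains its minimum at some point $z$.
Let $Y:=\{x\in X: |z(x)|<1\}$. We claim that $Y$ is empty.

Suppose not. The vectors $u\in\reals^X$ that vanish outside $Y$ and satisfy $u(F)=0$ for all $F\in\F_Y$ form a space
of dimension $r\ge|Y|/2$; in particular $r\ge1$. Let $u_1,\ldots,u_r$ be an orthonormal basis of this space.
Given $S\in\S$, choose $F\in\F_Y\cup\{\emptyset\}$ within distance $\delta_S$ of $S\cap Y$. By Bessel's inequality,
\begin{equation}
\label{eq:bessel}
\sum_{j=1}^r u_j(S)^2=\sum_{j=1}^r\langle u_j,\one_{S\cap Y}-\one_F\rangle^2
\le\|\one_{S\cap Y}-\one_F\|^2\le\delta_S .
\end{equation}
Writing $\partial_j$ for the derivative in direction $u_j$, we therefore have, at the point $z$,
$$
\sum_{j=1}^r\partial_j^2\Phi=\sum_{S\in\S}\frac{\sum_j u_j(S)^2}{\delta_S}\cosh\frac{z(S)}{\sqrt{\delta_S}}\le\Phi,
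\qquad \partial_j^2D=-2,\qquad D\le|Y|+1\le3r .
$$
Each $u_j$ vanishes outside $Y$, so $z+tu_j$ lies in the cube whenever $|t|$ is small, and minimality gives
$\partial_j^2G\ge0$. Since $(\ln g)''\le g''/g$ for every smooth positive function $g$, we reach the contradiction
$$
0\le\sum_{j=1}^r\partial_j^2G\le1-\frac{4r}{D}\le-\frac13 .
$$

Hence $\chi:=z$ is a coloring, and $D(\chi)=1$. The inequality $G(\chi)\le G(0)$ now reads
$\Phi(\chi)\le|\S|(n+1)^2$. Thus $\exp\bigl(|\chi(S)|/\sqrt{\delta_S}\bigr)\le2\Phi(\chi)\le2^L\le e^L$ for every $S\in\S$.
\end{proof}

\section{The Construction}
\label{sec:construction}

Assume from now on that $(X,\S)$ satisfies~\eqref{eq:CS}. It remains to choose the numbers $\delta_S$ and the families
$\F_Y$. We use one packing for each dyadic range of sizes.

\paragraph{Bounding the size of the packing.}

\begin{lemma}
\label{lem:pack}
Let $Y\subseteq X$ have $m\ge1$ points, let $k,\delta>0$, and let $\P\subseteq\S|_Y$ be a $\delta$-separated family with
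$\delta<|P|\le k$ for all $P\in\P$. Then
$$
|\P|\le2C\,m^{d_1}k^{d-d_1}(8L/\delta)^d .
$$
\end{lemma}

\begin{proof}
We may assume that $\P$ is nonempty, so that $\delta<m$ and $\delta<k$.
Draw $t:=\lceil mL/\delta\rceil\le2mL/\delta$ points of $Y$ uniformly and independently, and let $R$ be the set of
points drawn. Call $P\in\P$ \emph{good} if
\begin{itemize}
\item[(i)] $P\cap R\ne Q\cap R$ for every other $Q\in\P$, and
\item[(ii)] $|P\cap R|\le8kL/\delta$.
\end{itemize}
For $Q\neq P$, the sample misses $P\triangle Q$ with probability at most $(1-\delta/m)^t\le e^{-L}$, so (i) fails with
probability at most $|\S|e^{-L}\le1/4$. The expectation of $|P\cap R|$ is at most $tk/m\le2kL/\delta$, so (ii) fails
with probability at most $1/4$, by Markov's inequality. Hence, for some $R$, at least half of the members of $\P$ are good.
Their intersections with $R$ are distinct members of $\S|_R$ of size at most $8kL/\delta$.
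As $8kL/\delta\ge1$, we may apply~\eqref{eq:CS} to $R$ and obtain
$$
|\P|/2\le C\,(2mL/\delta)^{d_1}(8kL/\delta)^{d-d_1},
$$
which implies the lemma.
\end{proof}

\paragraph{Applying the Coloring Lemma.}
The empty set has discrepancy zero, so we may assume $\emptyset\notin\S$. Each $S\in\S$ then satisfies
$2^{i-1}\le|S|<2^i$ for a unique index $1\le i\le h$, where $h:=\lfloor\log_2n\rfloor+1\le L$.
For this index we set $\delta_S:=\delta_i$, where
\begin{equation}
\label{eq:delta}
\delta_i:=8L\left(4CL\,n^{d_1-1}\,2^{i(d-d_1)}\right)^{1/d}.
\end{equation}
Given $Y\subseteq X$ with $m\ge1$ points, let $\P_i$ be a $\delta_i$-packing of
$\{T\in\S|_Y:\delta_i<|T|\le2^i\}$, and put $\F_Y:=\P_1\cup\cdots\cup\P_h$.
By Lemma~\ref{lem:pack} and~\eqref{eq:delta},
\begin{equation}
\label{eq:count}
|\P_i|\le\frac{m^{d_1}}{2L\,n^{d_1-1}}\le\frac{m}{2L},
\end{equation}
so $|\F_Y|\le m/2$. Now let $S\in\S$ have index $i$. If $|S\cap Y|\le\delta_i$, then $S\cap Y$ is within distance
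$\delta_i$ of $\emptyset$. Otherwise $\delta_i<|S\cap Y|\le2^i$, and $S\cap Y$ is within distance $\delta_i$ of a
member of $\P_i$. The hypothesis of Proposition~\ref{prop:color} thus holds.

\paragraph{Wrapping up.}
Proposition~\ref{prop:color} gives a coloring with $|\chi(S)|\le L\sqrt{\delta_i}$ for every set $S$ of index $i$.
Substitute~\eqref{eq:delta} and $2^i\le2|S|$. The numerical factor is
$\sqrt8\,(4C\,2^{d-d_1})^{1/(2d)}\le4(2C)^{1/(2d)}$, and we obtain Ezra's theorem:

\begin{theorem}
\label{thm:main}
Let $(X,\S)$ be a set system on $n$ points that satisfies~\eqref{eq:CS}, with $1\le d_1\le d$.
Then there is a coloring $\chi$ such that, for every $S\in\S$,
$$
|\chi(S)|\le4(2C)^{1/(2d)}\,|S|^{1/2-d_1/(2d)}\,n^{(d_1-1)/(2d)}\,L^{3/2+1/(2d)},
$$
where $L\le\log_2\bigl(2Cn^d(n+1)^2\bigr)$. In particular~\eqref{eq:main} holds, and for $d_1=1$ the bound is
$O\bigl(|S|^{1/2-1/(2d)}\log^{3/2+1/(2d)}n\bigr)$.
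\end{theorem}

\noindent{\bf Remark:}
Counting logarithms explains why chaining can be dropped. In~\cite{Ezra-13}, chaining and the entropy method make one
round of partial coloring cost $O(\sqrt{\delta_S})$, and the rounds contribute a factor $\log n$.
Proposition~\ref{prop:color} pays once for the number of sets and once for reaching a vertex, but these costs,
$\ln(2|\S|)$ and $2\ln(n+1)$, are added rather than multiplied. The total is again $O(\sqrt{\delta_S}\log n)$.

\paragraph{Algorithmic aspects.}
A global minimizer of $G$ is not needed. Put $\eta:=1/(6n)$ and start from $z=0$. While
$Y=\{x:|z(x)|<1\}$ is nonempty, build the packings $\P_i$ greedily, compute the basis $u_1,\ldots,u_r$ from the proof
of Proposition~\ref{prop:color}, and move to the one of the $2r$ points $z\pm\eta u_j$ at which $G$ is smallest.
When $Y$ is empty, output the signs of the coordinates of $z$.
In Appendix~\ref{app:alg} we repeat the second-derivative computation with finite differences, and show that this
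procedure stops after $O(n^3\log n)$ steps. This gives:

\begin{corollary}
\label{cor:alg}
Given $(X,\S)$ and the constants in~\eqref{eq:CS}, a coloring satisfying~\eqref{eq:main} can be found in
deterministic polynomial time.
\end{corollary}

\paragraph{Points and halfspaces.}
For fixed $d\ge2$ and any $k\ge1$, halfspaces cut off $O(m^{\lfloor d/2\rfloor}k^{\lceil d/2\rceil})$ subsets of size
at most $k$ from any $m$ points in $\reals^d$~\cite{CS-89}. Taking $d_1=\lfloor d/2\rfloor$, we recover the geometric
application in~\cite{Ezra-13}:

\begin{theorem}
For any $n$ points in $\reals^d$, with $d\ge2$ fixed, one can find in deterministic polynomial time a coloring $\chi$
such that every subset $S$ cut off by a halfspace satisfies
$$
|\chi(S)|=
\begin{cases}
O\bigl(|S|^{1/4}\,n^{1/4-1/(2d)}\log^{3/2+1/(2d)}n\bigr), & d\text{ even},\\[3pt]
O\bigl(|S|^{1/4+1/(4d)}\,n^{1/4-3/(4d)}\log^{3/2+1/(2d)}n\bigr), & d\text{ odd}.
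\end{cases}
$$
\end{theorem}

\paragraph{Concluding remarks and further research.}
When $d_1>1$, the second inequality in~\eqref{eq:count} has room to spare. Appendix~\ref{app:sharper} uses it to
improve~\eqref{eq:main} by a factor $\sqrt{\log n}$.

In general, the factor $L$ in Proposition~\ref{prop:color} is optimal up to a constant. Indeed, let $\S$ consist of
the prefixes of three linear orders on $X$. The hypothesis holds with $\delta_S=5$ if $\F_Y$ consists of those prefixes
of the three induced orders on $Y$ whose lengths are positive multiples of $6$. Yet such a system can have discrepancy
$\Omega(\log n)$~\cite{NNN-12}. It would be interesting to find an equally simple potential that uses packings at all
scales and gives Matou\v{s}ek's bound with no logarithm.

\appendix

\section{Proof of Corollary~\ref{cor:alg}}
\label{app:alg}

A coordinate changes only while its absolute value is less than $1$, and then by at most $\eta$.
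So every point examined lies in $[-1-\eta,1+\eta]^X$, where $D\ge1-3n\eta=1/2$.
At the current point $z$ we still have~\eqref{eq:bessel} and $D(z)\le|Y|+1\le3r$.

Average over the $2r$ candidates $z\pm\eta u_j$. The average of $D$ is $D(z)-\eta^2$. For $|s|\le1$ we have
$$
\tfrac12\bigl(\cosh(a+s)+\cosh(a-s)\bigr)=\cosh a\,\cosh s\le\bigl(1+\tfrac35s^2\bigr)\cosh a .
$$
By~\eqref{eq:bessel}, this applies to $s=\eta u_j(S)/\sqrt{\delta_S}$ and shows that the average of $\Phi$ is at most
$\bigl(1+\frac{3\eta^2}{5r}\bigr)\Phi(z)$. By concavity of the logarithm, the average of $G$ is at most
$$
G(z)+\frac{3\eta^2}{5r}-\frac{2\eta^2}{D(z)}\le G(z)-\frac{\eta^2}{15r}\le G(z)-\frac{1}{540\,n^3}.
$$
The best candidate is at least this good. Since $G(0)=\ln|\S|+2\ln(n+1)$ and $G\ge\ln|\S|-2\ln2$ throughout, there are
$O(n^3\log n)$ steps. Each takes polynomial time, because $|\S|\le Cn^d$.

At termination $G(z)\le G(0)$ and $D(z)\ge1/2$, so $\Phi(z)\le4|\S|(n+1)^2$ and
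$|z(S)|\le(L+\ln4)\sqrt{\delta_S}$. Every coordinate now has absolute value in $[1,1+\eta]$, so passing to signs changes
$z(S)$ by at most $n\eta=1/6$. As $\delta_S\ge1$, the output satisfies $|\chi(S)|\le(L+2)\sqrt{\delta_S}$, which
gives~\eqref{eq:main}.

Exact real arithmetic is not required. The partial derivatives of $G$ are $O(1)$ on $[-1-\eta,1+\eta]^X$.
Hence, if we truncate the entries of $\eta u_j$ toward zero and evaluate $G$, both with $O(\log n)$ bits of precision,
each step still achieves half of the above decrease. \qed

\section{A Sharper Bound for $d_1>1$}
\label{app:sharper}

This appendix is not needed for Theorem~\ref{thm:main}.

\begin{proposition}
If~\eqref{eq:CS} holds with $d_1>1$, then some coloring satisfies~\eqref{eq:main} with $\log^{1+1/(2d)}n$ in place of
$\log^{3/2+1/(2d)}n$.
\end{proposition}

\begin{proof}
Put $\beta:=(d_1-1)/d\in(0,1)$. For $|Y|=m$, build $\F_Y$ with the radii $(m/n)^\beta\delta_i$ in place of $\delta_i$.
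Lemma~\ref{lem:pack} still gives $|\P_i|\le m/(2L)$, and the bound in~\eqref{eq:bessel} becomes $(m/n)^\beta\delta_S$.
Now minimize over the cube the function
$$
\widetilde G(z):=\ln\sum_{S\in\S}\cosh\Bigl(z(S)\sqrt{L/\delta_S}\Bigr)
+\frac{2L}{\beta}\Bigl(\frac{D(z)}{n}\Bigr)^{\beta}.
$$
Suppose that a minimizer has $m\ge1$ coordinates in $(-1,1)$, and define $u_1,\ldots,u_r$ as before.
We have $\partial_j^2(D^\beta)\le-2\beta D^{\beta-1}$ and $D^{\beta-1}\ge(m+1)^{\beta-1}\ge m^\beta/(3r)$. Hence
$$
0\le\sum_{j=1}^r\partial_j^2\widetilde G\le L(m/n)^\beta-\tfrac43L(m/n)^\beta<0,
$$
a contradiction. So the minimizer is a coloring $\chi$, and $\widetilde G(\chi)\le\widetilde G(0)\le\ln|\S|+4L/\beta$.
This yields $|\chi(S)|\le(5/\beta)\sqrt{L\delta_S}$, and the claim follows from~\eqref{eq:delta}.
\end{proof}

\noindent{\bf Remark:}
The shallow packing lemma~\cite{DEG-16,Mustafa-16} states that, for $\delta\ge1$, the family in Lemma~\ref{lem:pack}
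has size $O(m^{d_1}k^{d-d_1}/\delta^d)$. If one is willing to cite it, the factor $8L$ in~\eqref{eq:delta} can be
replaced by a constant. The exponent of the logarithm then becomes $1+1/(2d)$ for $d_1=1$ and $1/2+1/(2d)$ for $d_1>1$,
which covers the bounds of~\cite{Ezra-14} as well.

\begin{thebibliography}{99}

\bibitem{Bansal-10}
N.~Bansal.
\newblock Constructive algorithms for discrepancy minimization.
\newblock In \emph{Proc. 51st IEEE Symp. Found. Comput. Sci.}, pp. 3--10, 2010.

\bibitem{CS-89}
K.~L. Clarkson and P.~W. Shor.
\newblock Applications of random sampling in computational geometry, II.
\newblock \emph{Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem{Dudley-78}
R.~M. Dudley.
\newblock Central limit theorems for empirical measures.
\newblock \emph{Ann. Probab.}, 6:899--929, 1978.

\bibitem{DEG-16}
K.~Dutta, E.~Ezra, and A.~Ghosh.
\newblock Two proofs for shallow packings.
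\newblock \emph{Discrete Comput. Geom.}, 56:910--939, 2016.
Also in \emph{Proc. 31st Symp. Comput. Geom.}, pp. 96--110, 2015.

\bibitem{DG-14}
K.~Dutta and A.~Ghosh.
\newblock Size sensitive packing number for Hamming cube and its consequences.
\newblock arXiv:1412.3922, 2014.

\bibitem{Ezra-13}
E.~Ezra.
\newblock A size-sensitive discrepancy bound for set systems of bounded primal shatter dimension.
\newblock arXiv:1307.8139, version of July 2013.

\bibitem{Ezra-14}
E.~Ezra.
\newblock A size-sensitive discrepancy bound for set systems of bounded primal shatter dimension.
\newblock In \emph{Proc. 25th ACM-SIAM Symp. Discrete Algorithms}, 2014.
Journal version in \emph{SIAM J. Comput.}, 45, 2016.

\bibitem{GK-26}
N.~Guillen and V.~A. Kobzar.
\newblock The Koml\'os conjecture for complex discrepancy.
\newblock arXiv:2609.15071, 2026.

\bibitem{HS-11}
S.~Har-Peled and M.~Sharir.
\newblock Relative $(p,\eps)$-approximations in geometry.
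\newblock \emph{Discrete Comput. Geom.}, 45:462--496, 2011.

\bibitem{Haussler-95}
D.~Haussler.
\newblock Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension.
\newblock \emph{J. Combin. Theory Ser. A}, 69:217--232, 1995.

\bibitem{JR-22}
H.~Jiang and V.~Reis.
\newblock A tighter relation between hereditary discrepancy and determinant lower bound.
\newblock In \emph{Proc. Symp. Simplicity in Algorithms}, 2022. arXiv:2108.07945.

\bibitem{Larsen-23}
K.~G. Larsen.
\newblock Fast discrepancy minimization with hereditary guarantees.
\newblock In \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2023. arXiv:2207.03268.

\bibitem{LM-12}
S.~Lovett and R.~Meka.
\newblock Constructive discrepancy minimization by walking on the edges.
\newblock In \emph{Proc. 53rd IEEE Symp. Found. Comput. Sci.}, pp. 61--67, 2012.

\bibitem{Mat-95}
J.~Matou\v{s}ek.
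\newblock Tight upper bounds for the discrepancy of half-spaces.
\newblock \emph{Discrete Comput. Geom.}, 13:593--601, 1995.

\bibitem{Mat-99}
J.~Matou\v{s}ek.
\newblock \emph{Geometric Discrepancy}.
\newblock Springer, 1999.

\bibitem{MWW-93}
J.~Matou\v{s}ek, E.~Welzl, and L.~Wernisch.
\newblock Discrepancy and approximations for bounded VC-dimension.
\newblock \emph{Combinatorica}, 13:455--466, 1993.

\bibitem{Mustafa-16}
N.~H. Mustafa.
\newblock A simple proof of the shallow packing lemma.
\newblock \emph{Discrete Comput. Geom.}, 55:739--743, 2016. See also arXiv:1509.04020.

\bibitem{NNN-12}
A.~Newman, O.~Neiman, and A.~Nikolov.
\newblock Beck's three permutations conjecture: a counterexample and some consequences.
\newblock In \emph{Proc. 53rd IEEE Symp. Found. Comput. Sci.}, 2012.

\bibitem{RS-26}
V.~Reis and Z.~Song.
\newblock Three standard deviations suffice while one does not.
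\newblock arXiv:2609.34471, 2026.

\bibitem{Spencer-77}
J.~Spencer.
\newblock Balancing games.
\newblock \emph{J. Combin. Theory Ser. B}, 23:68--74, 1977.

\end{thebibliography}
\end{document}
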